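\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\nrm}[1]{\left\lVert#1\right\rVert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\title{On the Capacity of the Fading Wyner Cellular Model via Gram Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Levy, Zeitouni and Shamai that expresses the per-cell sum-rate capacity of the fading Wyner model, and its high-SNR expansion, through a top Lyapunov exponent. Up to a common factor, the entries of the relevant product of random matrices are minors of the Gram matrix $HH^\dagger+\lambda\Id$, where $H$ is the channel transfer matrix. The inequalities of Cauchy--Schwarz and Fischer then place the norm of the product between two principal minors, and the subadditive ergodic theorem gives the formula. The argument works for $\lambda=0$ as it does for $\lambda>0$, so the high-SNR expansion reduces to an exchange of two infima. No density of states, perturbation estimate or subharmonic function is needed.
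\end{abstract}

\section{Introduction}
\label{sec:intro}

When the base stations of a cellular network decode jointly, the interference between cells becomes useful signal. A standard model for measuring the gain is due to Wyner \cite{Wyner}. The cells lie on a line, and each user is heard by a bounded number of base stations. The channel transfer matrix $H$ is then a band matrix, and the per-cell sum-rate capacity at signal-to-noise ratio (SNR) $\rho$ is a normalized log-determinant of $\Id+\rho HH^\dagger$. Without fading, its limit for a large network follows from the theory of Toeplitz matrices.

For stationary ergodic fading, Levy, Zeitouni and Shamai \cite{LZS} expressed the limit and its high-SNR expansion through the top Lyapunov exponent of a product of random matrices. Their proof adapts the approach of Craig and Simon \cite{CS1,CS2} to the Thouless formula for the strip. Coefficients of the product are written as determinants with modified boundary conditions, and these are compared by a finite-rank perturbation estimate. The estimate degenerates as $\lambda=1/\rho$ tends to $0$. The high-SNR regime is therefore reached indirectly: one introduces the density of states, proves the Thouless formula for non-real $\lambda$, and extends it to $\lambda=0$ by subharmonicity.

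The Thouless formula for the strip has a second proof through Kotani theory \cite{KS}, and a version for ergodic block Jacobi matrices \cite{ChSt}. A related formula for Fuglede--Kadison determinants was obtained in \cite{Deninger} from the Oseledets theorem and results on Brown measures. Hachem, Hardy and Shamai \cite{HHS} avoid the Thouless formula, but they arrive at a different expression for the capacity, and their high-SNR result concerns Markovian channels.

In this paper we prove the theorem of \cite{LZS} directly, using the fact that $G=HH^\dagger+\lambda\Id$ is a Gram matrix for every $\lambda\geq0$. Up to a common factor, each entry of the random product is a minor of $G$, and all these minors share the same rows and columns away from the two ends of the network. By positivity, each is at most the principal minor of the shared part, times a boundary factor (Lemma~\ref{lem:main}). This bound does not involve the inverse of $G$, and so it remains valid at $\lambda=0$. Beyond elementary linear algebra and integration, the only result we use is the subadditive ergodic theorem.

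Several ingredients come from earlier work. Identities between minors of transfer matrices and determinants appear in \cite{CS1,LZS,Molinari,BGV}, and the one we use is a case of Jacobi's formula for complementary minors. The plan of comparing every entry of the exterior power with one determinant is that of \cite{CS1,LZS,BGV}, where the comparison rests on spectral estimates. Anantharaman \cite{Anantharaman} used the subadditivity of log-determinants of nonnegative block tridiagonal matrices, and related their growth to Lyapunov exponents. Writing the limit as an infimum in order to let $\lambda$ tend to $0$ is a known device in Szeg\H{o}-type theorems; see Li and Thom \cite{LT}. Our contribution is the comparison by positivity in Lemma~\ref{lem:main}, which we have not found in the literature, and the short proof that results from it.

Section~\ref{sec:problem} describes the model and the hypotheses. Section~\ref{sec:main} states the theorem, and Section~\ref{sec:conclusion} comments on the scope of the argument. The background is collected in Appendix~\ref{app:background}, and the two parts of the theorem are proved in Appendices~\ref{app:one} and~\ref{app:two}.

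\section{Problem statement}
\label{sec:problem}

We use the model of \cite{LZS}. Fix integers $d,K\geq1$. There are $m$ base stations and $m+d$ cells, each with $K$ users of power $\rho$. Station $i$ hears the cells $i,\dots,i+d$, and the gains from cell $j$ to station $i$ form a row vector $\zeta_{i,j}\in\C^K$. The received vector is $y=H_mx+z$, where $z$ is standard complex Gaussian noise and
\[
H_m=\begin{pmatrix}
\zeta_{1,1}&\cdots&\zeta_{1,d+1}& & 0\\
 &\ddots& &\ddots& \\
0& &\zeta_{m,m}&\cdots&\zeta_{m,m+d}
\end{pmatrix}.
\]
For $j\geq1$, let $\zeta^j=(\zeta_{j-d,j},\dots,\zeta_{j,j})$ collect the gains of cell $j$. We write $(\zeta_0,\dots,\zeta_d)$ for a vector with the law of $\zeta^1$, and $\theta$ for the shift of the sequence $(\zeta^j)_{j\geq1}$. Vectors carry the Euclidean norm $\abs{\cdot}$ and matrices the Frobenius norm $\nrm{\cdot}$. The hypotheses are the following.
\begin{itemize}
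\item[(H1)] The sequence $(\zeta^j)_{j\geq1}$ is stationary and ergodic.
\item[(H2)] For some $\varepsilon>0$ and all $0\leq k\leq d$, $\E\bigl\lvert\log\abs{\zeta_k}\bigr\rvert^{1+\varepsilon}<\infty$.
\item[(H3)] Almost surely, $\zeta_0\zeta_d^\dagger\neq0$.
\end{itemize}

For $\lambda\geq0$, put $G_m(\lambda)=H_mH_m^\dagger+\lambda\Id_m$. The per-cell sum-rate capacity is
\begin{equation}
\label{eq:cap}
Cap_m(\rho)=\frac1m\E\log\det\left(\Id_m+\rho H_mH_m^\dagger\right)
=\log\rho+\frac1m\E\log\det G_m(1/\rho).
\end{equation}

\section{Main result}
\label{sec:main}

We write $[a,b]$ for an interval of integers, and $X[I,J]$ for the submatrix of $X$ with rows $I$ and columns $J$. For $i\geq1-d$, let $h_i$ be the infinite row whose $j$-th block, $j\geq1$, is $\zeta_{i,j}$ if $i\leq j\leq i+d$ and zero otherwise. Define the infinite Hermitian matrix $G=G(\lambda)$ by
\[
G_{ij}=h_ih_j^\dagger+\lambda\mathbf{1}_{\{i=j\}},\qquad i,j\geq1-d.
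\]
Its restriction to $[1,m]$ is $G_m$, and
\begin{equation}
\label{eq:band}
G_{ij}=0\ \text{ if }\abs{i-j}>d,\qquad G_{i,i+d}=\zeta_{i,i+d}\,\zeta_{i+d,i+d}^\dagger.
\end{equation}
Set
\[
p_m=\prod_{i=1}^m\abs{G_{i,i+d}},\qquad \kappa=\E\log\abs{\zeta_0\zeta_d^\dagger}.
\]
Neither depends on $\lambda$. Under (H1) and (H3), almost surely $p_m>0$ for all $m$.

Cut the indices into the blocks $I_i=[d(i-1)+1,di]$, $i\geq0$, and for $i\geq1$ put $A_i=G[I_i,I_{i-1}]$ and $B_i=G[I_i,I_i]$. By (\ref{eq:band}), $A_{i+1}^\dagger=G[I_i,I_{i+1}]$ is triangular with nonzero diagonal, so we may define
\[
M_i=\begin{pmatrix}
0&\Id_d\\
-(A_{i+1}^\dagger)^{-1}A_i&-(A_{i+1}^\dagger)^{-1}B_i
\end{pmatrix},\qquad N_i=\bigwedge^dM_i.
\]
Here $\bigwedge^dM$ is the matrix of all $d\times d$ minors of $M$. It is multiplicative in $M$ by the Cauchy--Binet formula. If $u_i\in\C^d$ denotes the restriction of a column vector $u$ to $I_i$, then
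\begin{equation}
\label{eq:transfer}
Gu=0\text{ on }I_i
\iff A_iu_{i-1}+B_iu_i+A_{i+1}^\dagger u_{i+1}=0
\iff \begin{pmatrix}u_i\\u_{i+1}\end{pmatrix}=M_i\begin{pmatrix}u_{i-1}\\u_i\end{pmatrix}.
\end{equation}

These are the matrices $M_i$ and $N_i$ of \cite{LZS}, in whose notation $A_i=C_iD_i$ and $B_i=C_iC_i^\dagger+D_{i+1}^\dagger D_{i+1}+\lambda\Id_d$. The gains $\zeta_{i,j}$ with $i\leq0$ enter only $A_1$, and in \cite{LZS} they are reset so that $A_1=\Id_d$. Our proof holds whatever values they are given. The top Lyapunov exponent is
\[
\gamma(N(\lambda))=\lim_{n\to\infty}\frac1n\log\nrm{N_n\cdots N_1}.
\]

\begin{thm}[{\cite[Section III]{LZS}}]
\label{thm:main}
Assume (H1), (H2) and (H3). For every $\lambda\geq0$, the limit $\gamma(N(\lambda))$ exists almost surely and is not random. Moreover:
\begin{enumerate}
\item For every $\rho>0$,
\[
Cap(\rho):=\lim_{m\to\infty}Cap_m(\rho)=\log\rho+\kappa+\frac1d\gamma(N(1/\rho)).
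\]
\item As $\rho\to\infty$,
\[
Cap(\rho)=\log\rho+\kappa+\frac1d\gamma(N(0))+o(1).
\]
\end{enumerate}
\end{thm}

The proof is in the Appendix.

\begin{rmk}
\label{rmk:degenerate}
By (H2), $\kappa<\infty$, and $\kappa$ is finite if $K=1$. For $K>1$ the hypotheses allow $\kappa=-\infty$. For example, take $d=1$ and independent cells with $\zeta_0=(1,0)$ and $\zeta_1=(t,1)$, where $0<t\leq1$ and $\E\log t=-\infty$. When $\kappa=-\infty$, one has $\gamma(N(\lambda))=+\infty$, and the sum $\kappa+\gamma(N(\lambda))/d$ is undefined as written. It should then be read as
\[
\lim_{n\to\infty}\frac1{dn}\log\left(p_{dn}\nrm{N_n\cdots N_1}\right).
\]
We show that this limit is always finite and equals the sum whenever $\kappa>-\infty$. With this reading, the proof covers the degenerate case too.
\end{rmk}

Point 2 determines the high-SNR slope $\mathcal S_\infty=\lim_{\rho\to\infty}Cap(\rho)/\log(K\rho)$ and the power offset $\mathcal L_\infty=\lim_{\rho\to\infty}\left(\log(K\rho)-Cap(\rho)/\mathcal S_\infty\right)/\log2$. The first formula below is that of \cite{LZS}. The second follows from (\ref{eq:F}) and (\ref{eq:identity}) at $\lambda=0$.

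\begin{cor}
Under (H1), (H2) and (H3), $\mathcal S_\infty=1$ and
\[
\mathcal L_\infty\log2=\log K-\kappa-\frac1d\gamma(N(0))
=\log K-\inf_{m\geq1}\frac1m\E\log\det\left(H_mH_m^\dagger\right).
\]
\end{cor}

\section{Concluding Remarks}
\label{sec:conclusion}

Both parts of Theorem~\ref{thm:main} rest on one deterministic inequality, valid for all $\lambda\geq0$. The proof uses less than (H2): it needs only $\E\bigl\lvert\log\abs{\zeta_d}\bigr\rvert<\infty$ and $\E\log^+\abs{\zeta_k}<\infty$ for all $k$. In particular, one may take $\varepsilon=0$, and the inner gains $\zeta_1,\dots,\zeta_{d-1}$ may vanish with positive probability.

The method depends on the positivity of $G$. It does not give the Thouless formula for negative or non-real $\lambda$, which is an intermediate step in \cite{LZS} and is not needed for the capacity.

\appendix

\subsection{Gram determinants and subadditivity}
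\label{app:background}

For $\lambda\geq0$, $G$ is the Gram matrix of the finitely supported rows $v_i=(h_i,\sqrt\lambda\,e_i)$, where $e_i$ is the $i$-th unit row. For a finite set $I$ of indices, put $D(I)=\det G[I,I]\geq0$, with $D(\emptyset)=1$. We use three classical facts:
\begin{align}
D(I\cup\{i\})&=D(I)\,\dist\left(v_i,\spn\{v_j:j\in I\}\right)^2&&\text{if }i\notin I,\label{eq:height}\\
D(I\cup J)&\leq D(I)D(J)\leq D(I)\prod_{j\in J}G_{jj}&&\text{if }I\cap J=\emptyset,\label{eq:fischer}\\
\abs{\det G[I,J]}^2&\leq D(I)D(J)&&\text{if }\#I=\#J.\label{eq:cs}
\end{align}
The first is the formula ``volume equals base times height''. The second contains the inequalities of Fischer and Hadamard. It follows from the first by adding the elements of $J$ one at a time, since enlarging a subspace can only reduce the distance to it. The third is the Cauchy--Schwarz inequality applied to the Cauchy--Binet expansion of $\det G[I,J]$.

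\begin{thm}[Kingman \cite{Kingman}; see also \cite{Steele}]
\label{thm:kingman}
Let $\theta$ be an ergodic measure-preserving map of a probability space. Let $(f_m)_{m\geq1}$ be integrable functions with $f_{m+k}\leq f_m+f_k\circ\theta^m$ for all $m,k\geq1$. Then $\E f_m/m$, and almost surely $f_m/m$, converge to $\inf_{m\geq1}\E f_m/m$.
\end{thm}

The additive case is Birkhoff's theorem: $m^{-1}\sum_{i<m}g\circ\theta^i\to\E g$ almost surely for integrable $g$. By truncation, this also holds when only $g^+$ is integrable. For integrable $g$, it implies that $g\circ\theta^m/m\to0$ almost surely.

\subsection{Proof of Theorem \ref{thm:main}.1}
\label{app:one}

We begin with the deterministic inequality.

\begin{lem}
\label{lem:main}
Let $\lambda\geq0$, $n\geq3$ and $m=dn$, and suppose that $p_m>0$. Put $W_-=[1-d,d]$, $W_+=[m-d+1,m+d]$ and $b_m=\max\{G_{jj}:j\in W_-\cup W_+\}$. Then
\begin{equation}
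\label{eq:sandwich}
D([1,m])\;\leq\;p_m\nrm{N_n\cdots N_1}\;\leq\;(2b_m)^{2d}\,D([d+1,m-d]).
\end{equation}
\end{lem}

\begin{IEEEproof}
Write $\Lambda=[1,m]$, $\Lambda^\circ=[d+1,m-d]$ and $V=[1-d,m+d]$, so that $V$ is the disjoint union of $W_-$, $\Lambda^\circ$ and $W_+$. Let $T=M_n\cdots M_1$. Label its columns by $W_-=I_0\cup I_1$ and its rows by $W_+=I_n\cup I_{n+1}$. The entries of $N_n\cdots N_1=\bigwedge^dT$ are the minors $\det T[P,Q]$, where $P\subset W_+$ and $Q\subset W_-$ have $d$ elements each.

\emph{Step 1: these entries are minors of $G$.} We claim that
\begin{equation}
\label{eq:minor}
p_m\abs{\det T[P,Q]}=\abs{\det G[\Lambda,J]},\qquad\text{where } J=Q\cup\Lambda^\circ\cup(W_+\setminus P).
\end{equation}
Let $L$ be the $V\times V$ matrix whose first $2d$ rows are the unit rows $e_j$, $j\in W_-$, and whose last $m$ rows form $G[\Lambda,V]$. Row $i$ of $G$ is row $i+d$ of $L$. By (\ref{eq:band}), $L$ is therefore lower triangular, with $\abs{\det L}=p_m$. For $w\in\C^{W_-}$, the vector $u=L^{-1}\binom{w}{0}$ equals $w$ on $W_-$ and satisfies $Gu=0$ on $\Lambda$. By (\ref{eq:transfer}), it equals $Tw$ on $W_+$. Hence $T=L^{-1}[W_+,W_-]$.

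In $L$, replace the rows $e_j$, $j\in Q$, by the rows $e_j$, $j\in P$, in increasing order, and call the result $L'$. Then $L'L^{-1}$ is the identity matrix with its rows $Q$ replaced by the rows $P$ of $L^{-1}$. Consequently
\[
\frac{\det L'}{\det L}=\det L^{-1}[P,Q]=\det T[P,Q].
\]
Expanding $\det L'$ along its $2d$ unit rows deletes the columns in $P\cup(W_-\setminus Q)$ and leaves $\pm\det G[\Lambda,J]$. This proves (\ref{eq:minor}).

\emph{Step 2: the two bounds.} For $P=[m+1,m+d]$ and $Q=[1,d]$ we have $J=\Lambda$. So one entry of $p_m\bigwedge^dT$ has modulus $D(\Lambda)$, which gives the lower bound.

For arbitrary $P$ and $Q$, each of the sets $\Lambda$ and $J$ consists of $\Lambda^\circ$ and $2d$ indices from $W_-\cup W_+$. By (\ref{eq:cs}) and (\ref{eq:fischer}),
\[
\abs{\det G[\Lambda,J]}\leq\sqrt{D(\Lambda)D(J)}\leq b_m^{2d}\,D(\Lambda^\circ).
\]
The matrix $\bigwedge^dT$ has order $\binom{2d}{d}\leq2^{2d}$, so its norm is at most $2^{2d}$ times the largest modulus of an entry. This gives the upper bound.
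\end{IEEEproof}

Now fix $\lambda\geq0$ and let $f_m=\log\det G_m(\lambda)=\log D([1,m])$. For $i\geq1$, the row $v_i$ contains the block $\zeta_{i,i}$ in a position where every $v_j$ with $j>i$ vanishes. Its distance to the span of these rows is thus at least $\abs{\zeta_{i,i}}$. By (\ref{eq:height}) and (\ref{eq:fischer}),
\[
\sum_{i=1}^m\log\abs{\zeta_{i,i}}^2\leq f_m\leq\sum_{i=1}^m\log G_{ii},
\qquad G_{ii}=\lambda+\sum_{k=0}^d\abs{\zeta_{i,i+k}}^2.
\]
By (H2), $f_m$ and $\log G_{11}$ are integrable, and $\E f_m/m\geq2\,\E\log\abs{\zeta_d}>-\infty$. Since $f_k\circ\theta^m=\log D([m+1,m+k])$, inequality (\ref{eq:fischer}) also gives $f_{m+k}\leq f_m+f_k\circ\theta^m$. By Theorem~\ref{thm:kingman}, the number
\begin{equation}
\label{eq:F}
F(\lambda):=\inf_{m\geq1}\frac1m\E\log\det G_m(\lambda),
\end{equation}
which is finite, is the limit of $\E f_m/m$ and the almost sure limit of $f_m/m$. In view of (\ref{eq:cap}),
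\begin{equation}
\label{eq:capF}
\lim_{m\to\infty}Cap_m(\rho)=\log\rho+F(1/\rho).
\end{equation}

Take logarithms in (\ref{eq:sandwich}):
\[
f_m\leq\log\left(p_m\nrm{N_n\cdots N_1}\right)\leq2d\log(2b_m)+f_{m-2d}\circ\theta^d,\qquad m=dn.
\]
Almost surely, $m^{-1}\log b_m\to0$. Indeed, the entries $G_{jj}$ with $j\in W_-$ do not depend on $m$, and for $j\in W_+$ we have $\log G_{jj}=\log G_{11}\circ\theta^{j-1}$ with $\log G_{11}$ integrable. After division by $m$, both outer terms therefore tend to $F(\lambda)$, and
\begin{equation}
\label{eq:limit}
\lim_{n\to\infty}\frac1{dn}\log\left(p_{dn}\nrm{N_n\cdots N_1}\right)=F(\lambda)\quad\text{almost surely.}
\end{equation}
By (\ref{eq:band}) and Birkhoff's theorem, $m^{-1}\log p_m\to\kappa$ almost surely. Hence $\gamma(N(\lambda))$ exists almost surely and equals the constant $d\,(F(\lambda)-\kappa)$. That is,
\begin{equation}
\label{eq:identity}
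F(\lambda)=\kappa+\frac1d\gamma(N(\lambda))\qquad\text{for every }\lambda\geq0.
\end{equation}
If $\kappa=-\infty$, then $\gamma(N(\lambda))=+\infty$, and (\ref{eq:identity}) stands for (\ref{eq:limit}), as agreed in Remark~\ref{rmk:degenerate}. Point 1 follows from (\ref{eq:capF}) and (\ref{eq:identity}).\hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:main}.2}
\label{app:two}

For fixed $m$, $\log\det G_m(\lambda)$ decreases to $\log\det G_m(0)$ as $\lambda\downarrow0$, and all these variables are integrable. So $F$ is nondecreasing, and by (\ref{eq:F}) and monotone convergence,
\[
\lim_{\lambda\downarrow0}F(\lambda)
=\inf_{\lambda>0}\,\inf_{m\geq1}\frac1m\E\log\det G_m(\lambda)
=\inf_{m\geq1}\,\inf_{\lambda>0}\frac1m\E\log\det G_m(\lambda)
=F(0).
\]
Since $F(0)$ is finite, (\ref{eq:capF}) gives $Cap(\rho)=\log\rho+F(0)+o(1)$. Point 2 follows from (\ref{eq:identity}) at $\lambda=0$.\hfill$\blacksquare$

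\end{document}
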